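\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\pB{{\mathcal B}}
\def\VB{{\mathcal{VB}}}
\def\ZB{{\mathcal{ZB}}}

\begin{document}

\title{Virtualization, closed braids and concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The virtualization move flanks a classical crossing by two virtual crossings. The virtualization conjecture predicts that this move, together with virtual isotopy, never identifies two different classical knots. We do not settle the conjecture. We settle its analogues for closed braids and for concordance, and the answers are opposite.

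Let $\ZB_n$ be the virtual braid group modulo virtualization. We show that classical braids, and even families of classical braids, which are conjugate in $\ZB_n$ are conjugate in the braid group $\pB_n$. The main step is a description of conjugacy between parabolic subgroups that holds in every Artin group.

On the other hand, we show that virtualization turns every strongly negative amphichiral knot into a ribbon virtual knot. So classical concordance does not embed in virtual concordance modulo virtualization. A copy of $\bigoplus_1^\infty\bZ/2$ becomes trivial, and so do knots of arbitrarily large four-ball genus.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question about Kauffman's virtual knots \cite{Ka} is how much of the classical theory survives inside them. Classical knots embed in virtual knots \cite{GPV,Ku}. Classical braids embed in virtual braids, and Chterental \cite{Ch} extended Artin's faithful action to a faithful action of the virtual braid group on virtual curve diagrams. Boden and Nagel \cite{BN} proved that a classical knot is slice as a virtual knot only if it is slice in the usual sense. We ask what survives when one more move is allowed.

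\subsection{Review of virtual braids and virtualization}

The virtual braid group $\VB_n$ is generated by the standard generators $\sigma_1,\ldots,\sigma_{n-1}$ of $\pB_n$ and the adjacent transpositions $\tau_1,\ldots,\tau_{n-1}$ of the symmetric group $S_n$. Its relations are those of these two groups, together with
\[
\sigma_i\tau_j=\tau_j\sigma_i\quad(|i-j|>1),\qquad
\tau_{i+1}\sigma_i\tau_{i+1}=\tau_i\sigma_{i+1}\tau_i .
\]

A virtual link can be recorded by its Gauss diagram. This has an oriented circle for each component and a signed arrow for each classical crossing, pointing from the overpass to the underpass. The \textbf{virtualization move}, or $Z$-move, reverses one arrow and keeps its sign. In a braid word it replaces $\sigma_i^{\pm1}$ by $\tau_i\sigma_i^{\pm1}\tau_i$. Accordingly we set
\[
\ZB_n=\VB_n/(\sigma_i\tau_i=\tau_i\sigma_i,\ 1\le i<n).
\]
Virtual links related by virtual isotopy and virtualization are called \textbf{$Z$-equivalent}. The move matters because the Jones polynomial \cite{Ka} and Khovanov homology \cite{M1} do not see it. The \textbf{virtualization conjecture} of Fenn, Kauffman and Manturov \cite{FKM} states that $Z$-equivalent classical knots are isotopic.

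The usual tools are not available here. The move changes the knot group and the supporting surface. The action in \cite{Ch}, being faithful, does not descend to $\ZB_n$. Manturov \cite{M2} nevertheless showed, by deleting crossings, that classical braids remain distinct modulo virtualization.

\subsection{Two versions of the conjecture}

Our first result passes from braids to closed braids. Recall that conjugacy classes in $\pB_n$ are the isotopy classes of closed $n$-braids in the solid torus.

\begin{theorem}\label{braids}
Let $(a_\lambda)$ and $(b_\lambda)$ be families in $\pB_n$ with the same index set. Suppose that some $g\in\ZB_n$ satisfies $ga_\lambda g^{-1}=b_\lambda$ in $\ZB_n$ for all $\lambda$. Then some $c\in\pB_n$ satisfies $ca_\lambda c^{-1}=b_\lambda$ in $\pB_n$ for all $\lambda$.
\end{theorem}

Thus the conjecture holds for every $Z$-equivalence made of virtual braid relations, conjugations and virtualizations, however far from classical the intermediate braids are. The same conclusion follows for conjugacy in $\VB_n$.

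Our second result shows that the theorem of Boden and Nagel does not survive. Call a knot \textbf{strongly negative amphichiral} if it can be placed in $\bR^3\cup\{\infty\}$ so that it passes through $0$ and $\infty$ and is invariant under $x\mapsto-x$. Every hyperbolic knot that is isotopic to its reversed mirror image has this property \cite{Kw1}.

\begin{theorem}\label{knots}
Every strongly negative amphichiral knot has a classical diagram which becomes a ribbon virtual knot when all its negative crossings are virtualized.
\end{theorem}

Theorem \ref{braids} relies on the retraction of an Artin group onto a parabolic subgroup due to Godelle and Paris \cite{GP} and Charney and Paris \cite{CP}. Blufstein and Paris \cite{BP} and Godelle \cite{Go} applied this retraction to conjugates of parabolic subgroups, and our use of it is in the same spirit. The question of when a parabolic subgroup has the same conjugacy relation as the ambient Artin group is studied in \cite{CCC,Cu}.

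The cancellation in the proof of Theorem \ref{knots} is the one Turaev used for ribbon virtual strings \cite{Tu}. What we add is that virtualization converts the symmetry of an amphichiral knot into the symmetry this cancellation needs. The result should be compared with Kawauchi's theorem that the same knots are rationally slice \cite{Kw2}. Slice virtual knots with few crossings were tabulated in \cite{BCG}.

Section \ref{artin} maps $\ZB_n$ to an extension of an Artin group and sets up the retraction. Section \ref{conj} proves Theorem \ref{braids}. Section \ref{conc} proves Theorem \ref{knots} and draws its consequences.

\section{An Artin group and its retractions}\label{artin}

\subsection{Notation and the main example}

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $A$ be its Artin group, whose generators we also denote by the elements of $S$, and let $\theta:A\to W$ be the natural map. A subset $X\subset S$ generates subgroups $W_X$ and $A_X$. By van der Lek's theorem \cite{vdL}, $A_X$ is the Artin group of $(W_X,X)$.

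We need three standard facts about Coxeter groups \cite[Section 2.1]{GPf}.
\begin{enumerate}
\item[(C1)] Each coset $W_Yw$ has a unique shortest element, which we call \textbf{$Y$-reduced}. Prefixes of a reduced word for a $Y$-reduced element are $Y$-reduced.
\item[(C2)] If $v$ is $Y$-reduced and $s\in S$, then exactly one of the following holds: $vs$ is $Y$-reduced, or $vsv^{-1}\in Y$.
\item[(C3)] Let $v$ be the shortest element of $W_YvW_X$, and put $Y_1=Y\cap vXv^{-1}$. Then $W_Y\cap vW_Xv^{-1}=W_{Y_1}$. Every $Y$-reduced element of $W_YvW_X$ lies in $vW_X$.
\end{enumerate}

\begin{example}\label{line}
Let $S$ have one element $d_{ij}=d_{ji}$ for each two-element subset $\{i,j\}$ of $\{1,\ldots,n\}$. Two distinct generators satisfy the braid relation if their subsets meet, and commute otherwise. The group $S_n$ acts on the resulting Artin group $A$ by permuting indices. There is a homomorphism
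\[
\Phi:\ZB_n\to A\rtimes S_n,\qquad
\Phi(\sigma_i)=d_{i,i+1},\qquad \Phi(\tau_i)=(i\ \ i+1).
\]
Indeed, the relations of $\pB_n$ and $S_n$ are visibly respected. Both $\tau_{i+1}\sigma_i\tau_{i+1}$ and $\tau_i\sigma_{i+1}\tau_i$ go to $d_{i,i+2}$. The transposition $(j\ \ j+1)$ fixes $d_{i,i+1}$ when $j=i$ or $|i-j|>1$.

Put $T=\{d_{12},d_{23},\ldots,d_{n-1,n}\}$. By van der Lek's theorem, the composite $\pB_n\to\ZB_n\to A\rtimes S_n$ is an isomorphism onto $A_T$. We identify $\pB_n$ with $A_T$.
\end{example}

\subsection{Deleting letters}

Return to an arbitrary Artin group, and fix $Y\subset S$.

\begin{definition}\label{ret}
Read a word in $S^{\pm1}$ from left to right while keeping a \textbf{state} $v\in W$, initially $1$. On reading $s^\varepsilon$, proceed as follows.
\begin{itemize}
\item If $t=vsv^{-1}$ belongs to $Y$, write down $t^\varepsilon$ and keep the state $v$.
\item Otherwise write nothing and change the state to $vs$.
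\end{itemize}
\end{definition}

By (C2), the state after reading a word for $g$ is the $Y$-reduced element of $W_Y\theta(g)$. We use the following result from \cite{GP,CP}; see \cite[Proposition 2.3]{BP} for this formulation.

\begin{proposition}
The element of $A_Y$ that is written down depends only on the element of $A$ that is read.
\end{proposition}

We obtain a map of sets $r_Y:A\to A_Y$, which is the identity on $A_Y$. If $\theta(g)\in W_Y$, then the state is back at $1$ after reading $g$. Hence
\begin{equation}\label{mult}
r_Y(gh)=r_Y(g)\,r_Y(h)\qquad\text{whenever }\theta(g)\in W_Y .
\end{equation}

If $v\in W$ and $vXv^{-1}\subset S$, then $s\mapsto vsv^{-1}$ preserves the orders of the products of pairs of generators. It therefore induces an isomorphism $v_*:A_X\to A_{vXv^{-1}}$.

\begin{lemma}\label{double}
Let $v$ be the shortest element of $W_YvW_X$, and put $Y_1=Y\cap vXv^{-1}$. Let $\tilde v\in A$ be given by a reduced word for $v$. Then $r_Y(\tilde v)=1$, and $r_Y(\tilde va)\in A_{Y_1}$ for every $a\in A_X$. If $vXv^{-1}\subset Y$, then $r_Y(\tilde va)=v_*(a)$.
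\end{lemma}

\begin{proof}
The element $v$ is $Y$-reduced. By (C1) and (C2), nothing is written while we read $\tilde v$, and we arrive in the state $v$.

Now continue with a word for $a$ in the letters $X^{\pm1}$. Every state from here on is a $Y$-reduced element of $W_YvW_X$. By (C3) it has the form $vx$ with $x\in W_X$. Any generator that we write is then of the form $vxsx^{-1}v^{-1}$ with $s\in X$. So it lies in
\[
Y\cap vW_Xv^{-1}=Y\cap W_{Y_1}=Y_1 .
\]
If $vXv^{-1}\subset Y$, the state never leaves $v$, and each letter $s^\varepsilon$ of $a$ is copied as $(vsv^{-1})^\varepsilon$.
\end{proof}

\section{Conjugacy}\label{conj}

In this section a single letter $a$ stands for a family $(a_\lambda)$. Equations between families are read term by term, and conjugacy of families means simultaneous conjugacy.

\begin{definition}
A family $a$ in $A_X$ \textbf{fills} $X$ if no element of $A_X$ conjugates it into $A_{X'}$ for a proper subset $X'\subset X$.
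\end{definition}

The next theorem says that the only conjugacies between filling families come from the parabolic subgroups themselves and from the Coxeter group.

\begin{theorem}\label{fusion}
Let $A$ be any Artin group of finite rank. Suppose that $a$ fills $X$, that $b$ fills $Y$, and that $hah^{-1}=b$ for some $h\in A$. Then there is $v\in W$ such that $vXv^{-1}=Y$ and $v_*(a)$ is conjugate to $b$ in $A_Y$.
\end{theorem}

\begin{proof}
Write $\theta(h)=yvx$, where $y\in W_Y$, $x\in W_X$, and $v$ is the shortest element of the double coset. Choose lifts $\tilde y\in A_Y$ and $\tilde x\in A_X$, and let $\tilde v$ be as in Lemma \ref{double}. Then
\[
h=\tilde y\,p\,\tilde v\,\tilde x\qquad\text{with }\theta(p)=1 .
\]
Put $a'=\tilde xa\tilde x^{-1}$ and $b'=\tilde y^{-1}b\tilde y$. These are families in $A_X$ and $A_Y$, and
\[
p\,\tilde v\,a'=b'\,p\,\tilde v .
\]
Apply $r_Y$ to both sides, and set $c=r_Y(p)\in A_Y$. This element does not depend on the index $\lambda$. By \eqref{mult} and Lemma \ref{double}, the left side gives $c\,r_Y(\tilde va')$ and the right side gives $b'c$. Therefore
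\begin{equation}\label{key}
c^{-1}b'c=r_Y(\tilde va').
\end{equation}

By Lemma \ref{double}, the family on the right lies in $A_{Y_1}$, where $Y_1=Y\cap vXv^{-1}$. Since $b$ fills $Y$, we have $Y_1=Y$. Thus $Y\subset vXv^{-1}$, and in particular $|Y|\le|X|$. Exchanging the roles of $a$ and $b$ gives $|X|\le|Y|$. So $vXv^{-1}=Y$.

The last part of Lemma \ref{double} now turns \eqref{key} into
\[
c^{-1}\tilde y^{-1}\,b\,\tilde y\,c=v_*(\tilde x)\,v_*(a)\,v_*(\tilde x)^{-1}.
\]
The elements $c$, $\tilde y$ and $v_*(\tilde x)$ all lie in $A_Y$, so the theorem follows.
\end{proof}

For the rest of the section, $A$ and $T$ are those of Example \ref{line}. We check that the bijections produced by Theorem \ref{fusion} can be realized by classical braids.

\begin{lemma}\label{blocks}
Let $X,Y\subset T$, and let $f:X\to Y$ be a bijection such that two generators commute exactly when their images do. Then there is $c\in\pB_n$ with $csc^{-1}=f(s)$ for all $s\in X$.
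\end{lemma}

\begin{proof}
Divide $\{1,\ldots,n\}$ into consecutive blocks by putting $i$ and $i+1$ in the same block when $\sigma_i\in X$. Do the same for $Y$. The map $f$ sends the generators of each block of size at least two to those of a block of the same size. It either preserves or reverses their order. Since the sizes add up to $n$, the two partitions also have the same number of blocks of size one.

Conjugation by the half twist on a block reverses the order of its generators and fixes the generators of the other blocks. Conjugation by the braid that passes one block over an adjacent one, with the strands of each kept parallel, exchanges the two blocks. It preserves the order of the generators within each. First reverse the required blocks, and then move all blocks into their required positions. The product of these conjugations realizes $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{braids}]
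After conjugating in $\pB_n$, we may assume that $a$ lies in $A_X$, with $X\subset T$ as small as possible. Then $a$ fills $X$. Likewise we may assume that $b$ fills some $Y\subset T$.

Write $\Phi(g)=h\pi$ with $h\in A$ and $\pi\in S_n$. Then $h\,\pi(a)\,h^{-1}=b$ in $A$. Since $\pi$ is an automorphism permuting the generators, $\pi(a)$ fills $\pi(X)$. By Theorem \ref{fusion} there is $v\in W$ such that $v\pi(X)v^{-1}=Y$ and $v_*(\pi(a))$ is conjugate to $b$ in $A_Y\subset\pB_n$.

The bijection $s\mapsto v\pi(s)v^{-1}$ from $X$ to $Y$ satisfies the hypothesis of Lemma \ref{blocks}. Hence $v_*(\pi(a))$ is also conjugate to $a$ in $\pB_n$.
\end{proof}

\section{Concordance and its kernel}\label{conc}

A \textbf{saddle} cuts a virtual link diagram at two points and reconnects the ends in the other way compatible with the orientation. A \textbf{birth} or a \textbf{death} adds or removes a circle without crossings. Two virtual knots are \textbf{concordant} if they are related by these moves and virtual isotopy, and the surface traced out is an annulus. A virtual knot is \textbf{ribbon} if, for some $k\ge0$, a sequence of $k$ saddles and virtual isotopies turns it into the unlink of $k+1$ components. It is then concordant to the unknot.

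Two virtual knots are \textbf{$Z$-concordant} if they are related by a sequence of concordances and virtualizations.

All these moves can be performed on Gauss diagrams. A saddle may be made at any two points away from the ends of arrows, since two arcs can be brought together using only virtual crossings. The second Reidemeister move deletes two arrows of opposite signs whose tails are adjacent and whose heads are adjacent \cite{GPV}.

We identify the circle of a Gauss diagram of a knot with $\bR\cup\{\infty\}$. We write $(p,q,\varepsilon)$ for an arrow with tail $p$, head $q$ and sign $\varepsilon$.

\begin{lemma}\label{fold}
Suppose that no arrow of a Gauss diagram has an end at $0$ or $\infty$, and that its set of arrows is invariant under
\[
(p,q,\varepsilon)\mapsto(-p,-q,-\varepsilon).
\]
Then the diagram represents a ribbon virtual knot.
\end{lemma}

\begin{proof}
The symmetry changes signs, so it divides the arrows into $m$ pairs. We may assume $m\ge1$. The two arrows of a pair have four distinct ends $\pm p,\pm q$. Write the set of all ends as $\pm t_1,\ldots,\pm t_{2m}$, and choose
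\[
0=s_0<t_1<s_1<t_2<\cdots<s_{2m-1}<t_{2m}<s_{2m}=\infty .
\]
Make a saddle at the points $s_k$ and $-s_k$ for each $k=1,\ldots,2m-1$. These pairs of points are nested, so every saddle splits a circle in two. We obtain $2m$ circles. The $k^{\rm th}$ is formed from $[s_{k-1},s_k]$ and $[-s_k,-s_{k-1}]$, and it carries only the two ends $\pm t_k$.

For each pair of arrows, the two tails are now alone on one circle and the two heads are alone on another. The signs are opposite, so a second Reidemeister move deletes the pair. After $m$ such moves we have the unlink of $2m$ components, and we have used $2m-1$ saddles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
Remove $\infty$ and parametrize the knot by a map $K:\bR\to\bR^3$ with $K(-t)=-K(t)$. After an equivariant isotopy, $K$ is straight near $0$ and near $\infty$. Choose a projection to a plane that collapses neither of the two straight pieces.

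Rotation through $\pi$ acts freely on this plane away from the origin. So we can perturb $K|_{(0,\infty)}$, and perturb the other half symmetrically, until the projection is a regular diagram that meets the origin only at $t=0$.

Let $(p,q,\varepsilon)$ be a crossing of this diagram, so that $K(p)$ lies over $K(q)$. Then $K(-q)$ lies over $K(-p)$. Since $K'(-t)=K'(t)$, this second crossing has the same two tangent vectors as the first, with over and under exchanged. Its sign is therefore $-\varepsilon$. Thus the arrows come in pairs
\[
(p,q,+),\qquad(-q,-p,-).
\]
Virtualizing the negative crossings changes each such pair into
\[
(p,q,+),\qquad(-p,-q,-),
\]
and Lemma \ref{fold} applies.
\end{proof}

\begin{example}
The figure-eight knot is the closure of $(\sigma_1\sigma_2^{-1})^2$. Writing $O$ and $U$ for overpasses and underpasses, its Gauss code is
\[
O_4^-\ U_3^-\ O_1^+\ U_2^+\ O_3^-\ U_4^-\ O_2^+\ U_1^+ .
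\]
Virtualizing the crossings $3$ and $4$ gives
\[
U_4^-\ O_3^-\ O_1^+\ U_2^+\ U_3^-\ O_4^-\ O_2^+\ U_1^+ .
\]
Three saddles produce the circles $U_2^+U_3^-$, $O_1^+O_4^-$, $O_3^-O_2^+$ and $U_4^-U_1^+$. Now $2$ cancels with $3$, and $1$ cancels with $4$. So the virtual braids
\[
(\sigma_1\sigma_2^{-1})^2\qquad\text{and}\qquad(\sigma_1\tau_2\sigma_2^{-1}\tau_2)^2
\]
are equal in $\ZB_3$, and the closure of the second is ribbon. The closure of the first has determinant $5$, so it is not slice. By \cite{BN} it is not even slice as a virtual knot.
\end{example}

\begin{corollary}
The map from the classical knot concordance group to the set of $Z$-concordance classes is not injective. More precisely:
\begin{enumerate}
\item it sends a subgroup isomorphic to $\bigoplus_1^\infty\bZ/2$ to the class of the unknot;
\item for every $g$, some classical knot of topological four-ball genus greater than $g$ is $Z$-equivalent to a ribbon virtual knot.
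\end{enumerate}
\end{corollary}

\begin{proof}
For $k\ge1$ let $J_k$ be the genus one two-bridge knot with fraction $(4k^2+1)/2k$. It is hyperbolic, amphichiral and invertible. Hence it is strongly negative amphichiral \cite{Kw1}, and its concordance class has order at most two. Its Alexander polynomial is
\[
k^2t^2-(2k^2+1)t+k^2 .
\]
The discriminant $4k^2+1$ is not a square. So these are pairwise non-associate, irreducible, symmetric polynomials. The Alexander polynomial of a slice knot has the form $f(t)f(t^{-1})$ up to a unit \cite{FM}. It follows that no nonempty connected sum of distinct $J_k$ is slice, and the $J_k$ generate a copy of $\bigoplus_1^\infty\bZ/2$.

A connected sum of two strongly negative amphichiral knots is again strongly negative amphichiral. To see this, insert a small copy of one symmetric long knot into the straight piece of the other at the origin. Theorem \ref{knots} therefore applies to every sum of the $J_k$, which proves (1).

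Miller \cite{Mi} constructed, for every $g$, strongly negative amphichiral knots that bound no locally flat orientable surface of genus at most $g$ in the four-ball. Applying Theorem \ref{knots} to them proves (2).
\end{proof}

\begin{remark}
Consequently, a concordance invariant of virtual knots that is unchanged by virtualization cannot distinguish any strongly negative amphichiral knot from the unknot. Moreover, each such knot has the Jones polynomial and the Khovanov homology of a ribbon virtual knot.
\end{remark}

The virtualization conjecture itself is left open. By the virtual Markov theorem \cite{Km}, a general $Z$-equivalence also involves stabilizations and virtual exchange moves, and the proof of Theorem \ref{braids} does not handle these. Theorem \ref{knots} shows that no proof of the conjecture can apply equally to concordances.

\end{document}
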